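\documentclass[aip,apl,preprint,amsmath,amssymb]{revtex4-2}
\renewcommand{\vec}{\mathbf}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Three-term asymptotics of the effective electrical conductivity of finite Poisson--Voronoi resistor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a rectangular random resistor network (RRN) whose wires are the edges of a Poisson--Voronoi tessellation with $n$ seeds per unit area. With no mean-field or effective-medium assumption, we prove that its mean two-terminal conductivity consists of terms of orders $n^{1/2}$, $1$, and $n^{-1/2}$, with a remainder $O(n^{-1/2-\delta})$. No logarithm occurs. The third term contains an explicit function of the aspect ratio, built from the Eisenstein series $E_2$, whose amplitude is strictly positive. Sample-to-sample fluctuations are asymptotically Gaussian and do not decay with $n$. We also find exactly how the mean and the variance change when the number of seeds is fixed.
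\end{abstract}

\maketitle

Metal deposited into a cracked template forms a transparent electrode free of contact resistances. A common model of such an electrode is the network of edges of a Poisson--Voronoi tessellation, in which each cell consists of the points nearest to one of a set of randomly placed seeds. For seed density $n$, the network has on average $n_\text{E}=3n$ edges and a length $2\sqrt n$ of wire per unit area~\cite{Meijering}. Every wire has conductivity $\sigma_0$ and cross section $A$.

Tarasevich, Vodolazskaya, and Eserkepov~\cite{TVE} combined a mean-field approximation (MFA) with Dykhne's formula to allow for density fluctuations. They obtained an expression in Bessel functions which, for a dense network, becomes
\begin{equation}\label{eq:old}
\frac{\sigma_\text{eff}}{\sigma_0A}=\sqrt n-\frac1{12\sqrt n}+\dots
\end{equation}
Later computations~\cite{TEV} gave $0.5115\sqrt{n_\text{E}}\approx0.886\sqrt n$, and effective-medium theory did not remove the discrepancy.

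Faggionato~\cite{Faggionato} proved convergence of the rescaled conductivity for a broad class of RRNs on point processes. Central limit theorems are known on lattices, e.g., for small contrast~\cite{BSW} and for periodic samples~\cite{GN}. Bella et al.~\cite{BFJR} estimated boundary layers in uniformly elliptic media of dimension $d\geq3$.

Clozeau et al.~\cite{CJOX} identified the leading finite-size correction to the mean conductivity of periodized, uniformly elliptic media generated by Gaussian fields in $d>2$. This is the closest rigorous result known to us, but a periodic sample has no electrodes, sides, or corners. Physical counterparts of the effect found below are the long-time tails in static random media~\cite{Ernst} and the shape dependence of critical free energies~\cite{CP}.

The aim of this letter is to replace \eqref{eq:old} by an expansion that is correct through the same order, $n^{-1/2}$, for a sample with electrodes and free sides.

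Let the seeds form a Poisson process of density $n$ in an $L_x\times L_y$ rectangle. The wires are their Voronoi edges, cut off at the boundary. The two sides of length $L_y$ are ideal busbars, and the other two sides are insulating (free). The conductivity $\sigma_\text{eff}$ is the conductance between the busbars multiplied by $L_x/L_y$. Brackets $\langle\cdot\rangle$ denote the ensemble mean. Put $N=nL_xL_y$, $\tau=L_y/L_x$, and
\begin{equation}
\Phi(\tau)=\frac{\pi\tau}{3}E_2(\mathrm i\tau)-1,\qquad
E_2(\mathrm i\tau)=1-24\sum_{m\geq1}\frac{m}{e^{2\pi m\tau}-1}.
\end{equation}
We prove that there are absolute constants $\kappa\in(0,1)$, $\beta_1$, $\beta_2$, $c_0$, $Q_1$, $Q_2\geq0$, and $\delta>0$ such that
\begin{equation}\label{eq:main}
\frac{\langle\sigma_\text{eff}\rangle}{\sigma_0A}
=\kappa\sqrt n+\frac{2\beta_1}{L_x}+\frac{2\beta_2}{L_y}
+\frac{1}{L_xL_y\sqrt n}\left[c_0+\frac{4\beta_1^2}{\kappa}\tau+\frac{q}{8\kappa}\Phi(\tau)+O(N^{-\delta})\right]
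\end{equation}
as $N\to\infty$, uniformly for $\tau$ in compact subsets of $(0,\infty)$. Here
\begin{equation}\label{eq:q}
q=Q_1-Q_2\geq\kappa^2/4 .
\end{equation}
In the same limit,
\begin{equation}\label{eq:clt}
\sqrt{L_xL_y}\;\frac{\sigma_\text{eff}-\langle\sigma_\text{eff}\rangle}{\sigma_0A}\longrightarrow\text{Normal}(0,Q_1)
\end{equation}
in law and with all moments. If exactly $N$ independent uniform seeds are used, then \eqref{eq:main} holds with $c_0+\kappa/8$ in place of $c_0$, and \eqref{eq:clt} holds with variance $Q_1-\kappa^2/4$.

The proof has seven steps. The second and third adapt the subadditive method of Armstrong and Smart~\cite{AS} to the Voronoi network. The fourth follows the renormalization idea of Refs.~\onlinecite{AKM,GO}, applied to the quantity known as the homogenization commutator~\cite{DGO}, and carries it up to the sides and corners. The theorems of those works assume uniform ellipticity, so we derive all the estimates that we need.

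Choose units with $n=\sigma_0A=1$. The sample is $R=[0,a]\times[0,b]$, with busbars at $x_1=0$ and $x_1=a$, and its network is $\Gamma$. Orient each edge arbitrarily. Let $\vec t$ be its unit tangent, and let a prime denote the derivative in the arc length $s$. Write $(f,g)=\int_\Gamma fg\dd s$ and $\|f\|^2=(f,f)$; a subscript restricts the integral to a region. Potentials are continuous on $\Gamma$ and have finite $\|w'\|$. A potential is \emph{harmonic} in a region if it is linear on edges and obeys Kirchhoff's law there, including at ends on a free side.

Let $u$ minimize $\|u'\|$ subject to $u=x_1$ on the busbars. On a component that reaches no busbar, let $u$ be the mean of $x_1$ over that component. Put
\begin{equation}
v=u-x_1,\qquad P=\|u'\|^2=ab\,\sigma_\text{eff}.
\end{equation}

Fix $K\geq4$ and let $a,b\in[L/K,KL]$ with $L$ large. Constants $C$ may depend on $K$, but exponents do not. An event or a number is \emph{negligible} if its probability or size is $O(L^{-p})$ for every $p$. We write $X\prec Y$, or $X=O_\prec(Y)$, if
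\[
\langle|X|^p\rangle^{1/p}\leq C_{p,\varepsilon}L^\varepsilon Y\quad\text{for all }p\geq1,\ \varepsilon>0,
\]
uniformly in $R$ and in the deterministic test functions involved. All our variables have polynomially bounded moments, so negligible events do not affect such bounds. Pathwise estimates are understood to hold outside a negligible event. If $X_1,\dots,X_M\prec Y$ split into $O(\ln^2L)$ families of independent variables, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\sum_i(X_i-\langle X_i\rangle)\prec M^{1/2}Y .
\end{equation}

\medskip
The first step collects geometric estimates. Outside a negligible event, every point of $R$ has a seed within distance $\ln L$. Cell diameters are then at most $2\ln L$, and the cells meeting a set are determined by the seeds and sides within $4\ln L$ of it. Away from the sides, $\Gamma$ is thus a piece of the stationary network on the plane.

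On that network put $\vec j=d\,\vec t$, where $d$ is the distance between the two seeds separated by the edge. These are the dual weights familiar from random lattices~\cite{CFL}. The three outgoing vectors $\vec j$ at a junction are the sides of a Delaunay triangle turned through a right angle, so they sum to zero. Hence $(j_i,\varphi')=0$ for every compactly supported $\varphi$. An edge of length $l$ and its two seeds span a quadrilateral of area $ld/2$, and these quadrilaterals tile the plane. By isotropy,
\begin{equation}\label{eq:intens}
\langle(t_i,t_m)_B\rangle=\langle(j_i,t_m)_B\rangle=\delta_{im}|B| .
\end{equation}

Let $p_V$ be the perimeter of a cell $V$. A large cell requires a large empty region, so the diameters of the cells meeting a unit square have Gaussian tails, uniformly in $R$. Apply \eqref{eq:MZ} to unit squares. For all rectangles $B\subset R$ with sides comparable to some $\ell\geq L^{1/10}$, we obtain
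\begin{equation}\label{eq:good}
\begin{gathered}
\sum_{V\cap B\neq\emptyset}(p_V+p_V^3)\leq C\ell^2,\qquad
\bigl||\Gamma\cap B|-2|B|\bigr|\leq\ell^{3/2},\\
\|\vec j\|_B\leq C\ell,\qquad \bigl|(j_i,t_m)_B-\delta_{im}|B|\bigr|\leq\ell^{3/2}.
\end{gathered}
\end{equation}
The second line is for $B$ away from the sides. Layers of logarithmic width along $\partial B$ contribute only $O_\prec(\ell)$. Partitioning $R$ with $\ell\approx L^{1/2}$ gives, for every Lipschitz $\psi$,
\begin{equation}\label{eq:equi}
\Bigl|\int_\Gamma\psi\dd s-2\int_R\psi\dd x\Bigr|\leq CL^{7/4}\bigl(\sup|\psi|+L\sup|\nabla\psi|\bigr).
\end{equation}

Let $w$ vanish on the busbars, let $\ell\geq L^{1/5}$, and let $B^+$ be the $2\ln L$-neighborhood of $B$. We claim the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\min_c\|w-c\|_B\leq C\ell\|w'\|_{B^+},
\end{equation}
where $c=0$ is allowed if a side of $B$ lies on a busbar.

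Indeed, a cell touches at most one free side, so the rest of its boundary is connected. The oscillation of $w$ there is at most $o_V=\int_{\Gamma\cap\partial V}|w'|\dd s$. Let $\tilde w$ be equal, on each cell, to one of the values of $w$ on its boundary. By \eqref{eq:good}, the total variation of $\tilde w$ in $B$ is at most $\sum p_Vo_V\leq C\ell\|w'\|_{B^+}$. The integral of $|\tilde w|$ along a busbar side obeys the same bound. The planar Sobolev inequality therefore gives $\|\tilde w-c\|_{L^2(B,\mathrm dx)}\leq C\ell\|w'\|_{B^+}$. Now split $B$ into rectangles $B_1$ of size $\ell_1\approx L^{1/10}$. On each of them, the values of $w$ and $\tilde w$ differ by at most $\sum_{V\cap B_1\neq\emptyset}o_V\leq C\ell_1\|w'\|_{B_1^+}$. Thus
\[
\|w-c\|_{B_1}^2\leq C\int_{B_1}(\tilde w-c)^2\dd x+C\ell_1^4\|w'\|_{B_1^+}^2 ,
\]
and summation proves \eqref{eq:poinc}.

If, on the support of a cutoff $\zeta$, the function $w$ is harmonic and vanishes on the busbars, testing with $\zeta^2w$ gives the Caccioppoli inequality
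\begin{equation}\label{eq:cacc}
\|\zeta w'\|\leq2\|w\nabla\zeta\| .
\end{equation}

Next, let a vector field $\vec F$ vanish within $L^{3/4}$ of the sides and satisfy $|\nabla^i\vec F|\leq h^{-i}$ for $i=0,1,2$, where $L^{3/4}\leq h\leq L$. Then
\begin{equation}\label{eq:del}
\bigl|(w',\vec j\cdot\vec F)+\tfrac12(w,\nabla\cdot\vec F)\bigr|\leq C(L/h)L^{-1/4}\bigl(\|w\|+L\|w'\|\bigr),
\end{equation}
with norms over a $CL^{1/2}$-neighborhood of the support. To see this, use $(j_i,(wF_i)')=0$ to write the expression on the left as $\sum_{i,m}(w\,\partial_mF_i,\frac12\delta_{im}-j_it_m)$. On squares of side $\ell\approx L^{1/2}$, replace $w$ by its mean and $\nabla\vec F$ by a constant. By \eqref{eq:good} and \eqref{eq:poinc}, the total is at most $C(L/h)[\ell\|w'\|+(\ell/h+\ell^{-1/2})\|w\|]$.

Finally, let $f_{\vec k}\propto\sin k_1x_1\cos k_2x_2$ be the orthonormal modes of $L^2(R,\mathrm dx)$. Here $\vec k=(\pi m_1/a,\pi m_2/b)$, with $m_1\geq1$ and $m_2\geq0$. Put $k=|\vec k|$ and $\hat g_{\vec k}=(g,f_{\vec k})$. If $w$ vanishes on the busbars and $C\leq\Lambda L\leq L^{1/16}$, then for every $g$
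\begin{equation}\label{eq:pars}
\Bigl|(w,g)-\tfrac12\sum_{k\leq\Lambda}\hat w_{\vec k}\hat g_{\vec k}\Bigr|\leq C\Lambda^{-1}\|w'\|\,\|g\| .
\end{equation}
For the proof, let $\|w'\|=1$. Interpolate local means of $w$ bilinearly on a grid of mesh about $1/\Lambda$, with zero values on the busbars. By \eqref{eq:poinc}, the interpolant has Dirichlet integral at most $C$ and is within $C/\Lambda$ of $w$ in $\|\cdot\|$. Its Fourier tail $k>\Lambda$ has $L^2(\mathrm dx)$ norm at most $C/\Lambda$ and Lipschitz constant at most $C\Lambda$. By \eqref{eq:equi}, the network norm of the tail is also at most $C/\Lambda$. So $w$ is within $C/\Lambda$ of the span of the modes with $k\leq\Lambda$. By \eqref{eq:equi} again, their Gram matrix on $\Gamma$ differs from twice the identity by at most $CL^{-1/4}(\Lambda L)^3\leq C/(\Lambda L)$ in operator norm. Projecting $w$ on this span and using $\|w\|\leq CL$ proves \eqref{eq:pars}.

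\medskip
The second step defines $\kappa$ and gives a rate of convergence. Let $U$ be a square of side $3^m$ in the stationary network. Let $\Pi_U$ be the orthogonal projection of $L^2(\Gamma\cap U)$ onto the derivatives of functions harmonic inside $U$. For any potential $w$, we have $w'-\Pi_Uw'=\varphi'$ with $\varphi=0$ on $\partial U$. Since $t_i=x_i'$, it follows that $(\Pi_Ut_i,\Pi_Uj_l)_U=(t_i,j_l)_U$. Put
\[
\mu_m=\frac{\langle\|\Pi_Ut_1\|_U^2\rangle}{|U|},\qquad
\nu_m=\frac{\langle\|\Pi_Uj_1\|_U^2\rangle}{|U|}.
\]
Harmonic functions remain harmonic on subsquares, so both sequences are nonincreasing. By \eqref{eq:intens},
\begin{equation}
\Delta_m:=\mu_m-\frac1{\nu_m}=\min_c\frac{\langle\|\Pi_U(t_1-cj_1)\|_U^2\rangle}{|U|}\geq0 .
\end{equation}
Define $\kappa=\lim\mu_m$. Then $0<1/\nu_m\leq\kappa\leq\mu_m<1$. The last inequality is strict because $x_1$ violates Kirchhoff's law with positive probability.

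We show that $\Delta_m$ decays geometrically. Let $U$ now have side $L=3^{m+l}$, and let $w$ be harmonic inside it. Split the concentric square $\frac23U$ into $M^2$ equal squares $B$. In each take a smooth bump $\psi_B$ of unit integral, and put $c_B=\frac12(w,\psi_B)$. Fix one of the squares, $B_0$. Choose smooth fields $\vec g_B$, compactly supported in $\frac23U$, with
\[
\nabla\cdot\vec g_B=\psi_B-\psi_{B_0},\qquad|\nabla^i\vec g_B|\leq C_ML^{-1-i}.
\]
Subtract a constant from $w$ so that $\|w\|_{\frac23U}\leq CL\|w'\|_U$. For fixed $M$ and large $L$, Eqs.~\eqref{eq:equi}, \eqref{eq:poinc}, and \eqref{eq:del} give
\[
\sum_B\|w-c_B\|_B^2\leq C(L/M)^2\|w'\|_U^2,\qquad
|c_B-c_{B_0}|\leq|(w',\vec j\cdot\vec g_B)|+o(1)\|w'\|_U .
\]
Applying \eqref{eq:cacc} to $w-c_{B_0}$, we find
\begin{equation}\label{eq:inner}
\|w'\|_{\frac13U}^2\leq CM^{-2}\|w'\|_U^2+C\sum_B(w',\vec j\cdot\vec g_B)^2 .
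\end{equation}

Take $f=t_1-j_1/\nu_m$, $H=\Pi_Uf$, and $J=\langle\|H\|_U^2\rangle/L^2\geq\Delta_{m+l}$. Let $\bar H$ equal $\Pi_{U'}f$ on each subsquare $U'$ of side $3^m$. Since $H=\Pi_U\bar H$,
\[
\langle\|H-\bar H\|_U^2\rangle=(\Delta_m-J)L^2 .
\]
The vectors $(\bar H,\vec j)_{U'}$ have zero mean, by the choice of $f$ and by reflection symmetry. Up to negligible errors, they have mean square at most $C|U'|^2\Delta_m$ and are independent for nonadjacent $U'$. Replacing $H$ by $\bar H$ and freezing $\vec g_B$ on each $U'$ therefore gives
\[
\langle(H,\vec j\cdot\vec g_B)^2\rangle\leq C_ML^2(\Delta_m-J+9^{-l}\Delta_m)+\text{negligible}.
\]
Use \eqref{eq:inner} with $w'=H$, and note that $\langle\|\bar H\|^2_{\frac13U}\rangle=\Delta_mL^2/9$. This yields
\[
\Delta_m\leq(CM^{-2}+C_M9^{-l})\Delta_m+C_M(\Delta_m-J)+C_{M,l}3^{-m}.
\]
Choose $M$ and then $l$ so that the first bracket is below $1/2$. Then $\Delta_{m+l}\leq\vartheta\Delta_m+C3^{-m}$ with $\vartheta<1$. Consequently, for squares of side $3^m$ and some $c>0$,
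\begin{equation}\label{eq:rate}
\frac{\langle\|\Pi_U(t_i-\kappa j_i)\|_U^2\rangle}{|U|}=\Delta_m+\nu_m(\kappa-1/\nu_m)^2\leq C3^{-cm}.
\end{equation}

\medskip
The third step is an averaged Ohm's law that holds up to the boundary. Call $\vec F$ \emph{admissible} if $F_2=0$ on the free sides. Put $[\vec F]=\max_{i\leq2}L^i\sup|\nabla^i\vec F|$ and
\[
\mathcal L(w,\vec F)=(w',\vec t\cdot\vec F)+\tfrac\kappa2(w,\nabla\cdot\vec F).
\]
Let $S$ be the $(L/\ln L)$-neighborhood in $R$ of the support of an admissible $\vec F$. Suppose that $w$ vanishes on the busbars in $S$, and that $(w',\varphi')=(g,\varphi)$ for all $\varphi$ supported inside $S$. We claim that, for an absolute $\delta_1>0$,
\begin{equation}\label{eq:ohm}
|\mathcal L(w,\vec F)|\leq L^{-\delta_1}[\vec F]\bigl(\|w\|_S+L\|w'\|_S+L^2\|g\|_S\bigr).
\end{equation}

Let $[\vec F]=1$, and cover the interior of $R$ by a grid of squares $U$ of side $\ell=3^m\approx L^{1/2}$. By \eqref{eq:MZ} and \eqref{eq:rate},
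\[
\sum_U\|\Pi_U(\vec t-\kappa\vec j)\|_U^2\leq L^{2-2\delta_0}
\]
for some $\delta_0\in(0,1/5]$. Put $h=L^{1-\delta_0/2}$. Let $\zeta=\zeta_1(x_1)\zeta_2(x_2)$ be a smooth cutoff that is zero within $h$ of the sides and one beyond $2h$.

The field $(1-\zeta)\vec F$ is supported in strips containing a length $O(hL)$ of wire. Admissibility gives $|F_2\partial_2\zeta|\leq C/L$. The term $F_1\partial_1\zeta$ is $O(1/h)$, but it occurs only next to a busbar, where $\|w\|\leq Ch\|w'\|_S$ by \eqref{eq:poinc}. Hence
\[
|\mathcal L(w,(1-\zeta)\vec F)|\leq C(h/L)^{1/2}(\|w\|_S+L\|w'\|_S).
\]
For $\zeta\vec F$, Eq.~\eqref{eq:del} leaves only $(w',(\vec t-\kappa\vec j)\cdot\zeta\vec F)$ to be bounded. Freezing $\zeta\vec F$ on each $U$ costs $C(\ell/h)L\|w'\|_S$. Write $w'=\Pi_Uw'+\varphi'$ on $U$. The equation for $w$ and \eqref{eq:poinc} give $\|\varphi'\|_U\leq C\ell\|g\|_U$. The frozen sum is therefore at most $CL^{1-\delta_0}\|w'\|_S+CL\ell\|g\|_S$. This proves \eqref{eq:ohm} with $\delta_1=\delta_0/5$.

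\medskip
The fourth step describes the deviation of the actual current from Ohm's law,
\begin{equation}
\Xi(\vec F)=(u',\vec t\cdot\vec F)-\kappa\int_RF_1\dd x+\tfrac\kappa2(v,\nabla\cdot\vec F),
\end{equation}
for admissible $\vec F$. Since $(u',\varphi')=0$ whenever $\varphi$ vanishes on the busbars, we have the exact identities
\begin{equation}\label{eq:exact}
\Xi(\vec e_1)=P-\kappa ab,\qquad\Xi(\nabla f_{\vec k})=-\tfrac\kappa2k^2\hat v_{\vec k}.
\end{equation}
Let $\alpha$ be the least nonnegative number for which
\begin{equation}\label{eq:alpha}
\|v\|\prec L^{1+\alpha},\qquad\Xi(\vec F)\prec L^{1+\alpha}[\vec F].
\end{equation}
The bounds $|v|\leq a$ and $P\leq|\Gamma|$ show that $\alpha\leq1$. We shall prove that $\alpha=0$.

Take a smooth $\chi\geq0$ of unit integral, even in each variable and supported in $[-1,1]^2$. For a scale $r$, put
\[
\chi_z(x)=\chi\Bigl(\frac{x-z}r\Bigr),\qquad R_z=R\cap(z+[-2r,2r]^2).
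\]
Here $z$ ranges over the points for which $z+[-r,r]^2$ meets $R$, so that $\int\chi_z\dd z/r^2=1$ on $R$. The sides of $R_z$ lie in $[r,4r]$. Let $u_z$, $v_z$, and $\Xi_z$ belong to the two-terminal problem in $R_z$, built only from the seeds in $R_z$. The two networks and their boundary conditions agree on $z+[-\frac32r,\frac32r]^2$. There $w_z=v-v_z$ is harmonic and vanishes on the busbars, and
\[
\Xi(\chi_z\vec F)-\Xi_z(\chi_z\vec F)=\mathcal L(w_z,\chi_z\vec F).
\]
For $[\vec F]\leq1$, Eqs.~\eqref{eq:cacc} and \eqref{eq:ohm} at scale $r$ bound this difference by $Cr^{-\delta_1}(\|v\|_{R_z}+\|v_z\|)$. Its integral over $\mathrm dz/r^2$ is $O_\prec(r^{-\delta_1}(L/r)L^{1+\alpha})$. With $\gamma=\delta_1/4$ and any $r\in[L^{1-\gamma},2L^{1-\gamma}]$, we obtain
\begin{equation}\label{eq:local}
\Xi(\vec F)=\int\Xi_z(\chi_z\vec F)\frac{\mathrm dz}{r^2}+O_\prec(L^{1+\alpha-\gamma}).
\end{equation}
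The integral consists of $O(L^2/r^2)$ blocks of size $O_\prec(r^{1+\alpha})$, with range of dependence $O(r)$. By \eqref{eq:MZ}, its fluctuation is $O_\prec(Lr^\alpha)$.

To find its mean, distinguish three kinds of $z$, according to whether $z+[-2r,2r]^2$ crosses no side, one side, or two sides of $R$.

For the first kind, expand $\vec F$ to first order about $z$. The linear term has zero mean by inversion in $z$, and so does the term $F_2(z)\vec e_2$ by reflection. The remainder, multiplied by $\chi_z$, has norm $O(r^2/L^2)$ at scale $r$. Its total contribution is $O_\prec(r^{1+\alpha})$.

For the second kind, replace $\vec F$ by its value at the projection of $z$ on the side. This preserves admissibility and again costs $O_\prec(r^{1+\alpha})$ in total. The component $F_2$ vanishes on a free side, and at a busbar its contribution has zero mean by reflection. The coefficient of $F_1$ depends only on $r$, on the type of the side, and on the signed distance to it.

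The third kind contributes $O_\prec(r^{1+\alpha})$ in all. Therefore
\begin{equation}\label{eq:meanr}
\langle\Xi(\vec F)\rangle=\beta_0^{(r)}\!\int_RF_1+\beta_1^{(r)}\!\int_\text{bus}F_1+\beta_2^{(r)}\!\int_\text{free}F_1+O_\prec(L^{1+\alpha-\gamma}),
\end{equation}
where $\beta_0^{(r)}\prec r^{\alpha-1}$ and $\beta_{1,2}^{(r)}\prec r^\alpha$ depend on $r$ alone. Extending the bulk integral to all of $R$ has been absorbed into $\beta_{1,2}^{(r)}$ and the error.

For bulk $z$ we have $\beta_0^{(r)}=r^{-2}\langle\Xi_z(\chi_z\vec e_1)\rangle$. By \eqref{eq:equi} and \eqref{eq:ohm},
\[
\Xi_z(\chi_z\vec e_1)=\mathcal L(u_z-z_1,\chi_z\vec e_1)+O_\prec(r^{7/4})\prec r^{2-\delta_1},
\]
so $\beta_0^{(r)}\to0$. The left side of \eqref{eq:meanr} does not depend on $r$. Taking $\vec F$ supported in the interior shows that $\beta_0^{(r)}$ varies by $O_\prec(L^{\alpha-1-\gamma})$ over the allowed range of $r$. Summing over dyadic scales gives $\beta_0^{(r)}\prec L^{\alpha-1-\gamma}$, so the bulk term can be dropped from \eqref{eq:meanr}. We conclude that
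\begin{equation}\label{eq:better}
\Xi(\vec F)\prec L^{1+\alpha-\gamma\alpha}[\vec F].
\end{equation}

To improve the bound on $v$, take a new scale $r=L^{1-\omega}$ with small $\omega>0$, and $\Lambda=L^{-1+2\omega}$. Write $v=\bar v+W$, where $\bar v=\int\chi_zv_z\dd z/r^2$ and $W=\int\chi_zw_z\dd z/r^2$. By \eqref{eq:cacc} and \eqref{eq:alpha},
\begin{equation}\label{eq:split}
\|\bar v\|\prec Lr^\alpha,\qquad\|W\|\prec L^{1+\alpha},\qquad\|W'\|\prec L^{1+\alpha}/r .
\end{equation}
Applying \eqref{eq:pars} to $(W,v)$ gives
\[
\|v\|^2\leq\|v\|\bigl(\|\bar v\|+C\Lambda^{-1}\|W'\|\bigr)+C\|W\|\sum_{k\leq\Lambda}|\hat v_{\vec k}| .
\]
By \eqref{eq:exact} and \eqref{eq:better}, the last sum is $O_\prec(L^{1+\alpha-\gamma\alpha+6\omega})$. If $\alpha>0$, the choice $\omega=\gamma\alpha/7$ yields $\|v\|^2\prec L^{2+2\alpha-\omega\alpha}$. Together with \eqref{eq:better}, this contradicts the minimality of $\alpha$. Hence $\alpha=0$.

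The same comparison of scales in \eqref{eq:meanr} now shows that $\beta_{1,2}^{(r)}$ converge to limits $\beta_{1,2}$, and that
\begin{equation}\label{eq:mean}
\langle\Xi(\vec F)\rangle=\beta_1\int_\text{bus}F_1+\beta_2\int_\text{free}F_1+O(L^{1-\gamma/3}[\vec F]).
\end{equation}

For the variance, center \eqref{eq:local}, discard the points $z$ of the second and third kinds, and freeze $\vec F$ at $z$. By \eqref{eq:MZ}, this costs $O_\prec(L^{1-\gamma/2})$. What remains is $\int\vec F(z)\cdot\vec Y(z)\dd z$, where $Y_i(z)$ is the centered variable $r^{-2}\Xi_z(\chi_z\vec e_i)$. This field is stationary, is $O_\prec(1/r)$, and has range of dependence $O(r)$. Its integrated covariance $Q^{(r)}$ is nonnegative, and it is diagonal by reflection. Thus $\Var\Xi(\vec F)=\int_R\vec F\cdot Q^{(r)}\vec F\dd x+O_\prec(L^{2-\gamma/2})$. Comparing scales once more, we find constants $Q_1,Q_2\geq0$ such that
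\begin{equation}\label{eq:var}
\Var\Xi(\vec F)=\int_R(Q_1F_1^2+Q_2F_2^2)\dd x+O(L^{2-\gamma/3}[\vec F]^2).
\end{equation}
For $m\geq3$, the $m$th cumulant of the integral in \eqref{eq:local} is $O_\prec(L^2r^{m-2})=o(L^m)$. Taking $\vec F=\vec e_1$ proves \eqref{eq:clt}.

\medskip
The fifth step proves \eqref{eq:q}. Let $R=[0,L]^2$ and $\psi(x)=\psi_0(x/L)$, with $\psi_0$ smooth and compactly supported in $(0,1)^2$. A superscript $i=1,2$ refers to the voltage applied along $\vec e_i$, and all the above results apply to both directions. Put
\[
g^{(i)}=\bigl(u^{(i)\prime}\,\vec t-\tfrac\kappa2\vec e_i\bigr)\cdot\nabla\psi .
\]
Testing the equation for $u^{(1)}$ with $\psi v^{(2)}$, and vice versa, gives
\begin{equation}
\Omega:=\Xi^{(1)}(\psi\vec e_2)-\Xi^{(2)}(\psi\vec e_1)=(v^{(2)},g^{(1)})-(v^{(1)},g^{(2)}).
\end{equation}

We show that $\Var\Omega=o(L^2)$. By symmetry, it suffices to treat $(v,g)$ with $v=v^{(1)}$ and $g=g^{(2)}$. Use \eqref{eq:split} with $\omega=1/40$. We have $\|g\|\prec1$. Applying \eqref{eq:equi} and \eqref{eq:alpha} with the field $f_{\vec k}\nabla\psi$ gives $\hat g_{\vec k}\prec L^{-1/4}(kL)^2$. Then \eqref{eq:pars} yields $(W,g)\prec L^{1-\omega}$.

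In $(\bar v,g)=\int(\chi_zv_z,g)\dd z/r^2$, replace $u^{(2)}$ by $u_z^{(2)}$. By \eqref{eq:cacc}, the total error is $O_\prec(L^2/r^2)$. Each term now depends only on the seeds in $R_z$ and is $O_\prec(r^2/L)$. By \eqref{eq:MZ}, the integral fluctuates by $O_\prec(r)$. This proves the claim.

Put $X_\pm=\frac12[\Xi^{(1)}(\psi\vec e_1)\pm\Xi^{(2)}(\psi\vec e_2)]$. By \eqref{eq:var},
\[
\Var X_++\Var X_-=Q_1\int\psi^2\dd x+o(L^2).
\]
Extend the seeds to a concentric square of side $2L$ turned by $45^\circ$, and apply the voltage along $(\vec e_1+\vec e_2)/\sqrt2$. Near the support of $\psi$, the resulting potential differs from $(u^{(1)}+u^{(2)})/\sqrt2$ by a harmonic function of norm $O_\prec(L)$. By \eqref{eq:cacc} and \eqref{eq:ohm}, the functional $\Xi$ of the turned sample takes the value $X_--\Omega/2+O_\prec(L^{1-\delta_1})$ at $\psi(\vec e_1-\vec e_2)/\sqrt2$. This test field is transverse to the applied one, so isotropy and \eqref{eq:var} give $\Var X_-=Q_2\int\psi^2\dd x+o(L^2)$. Hence
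\[
\Var X_+=q\int\psi^2\dd x+o(L^2).
\]

Now change the seed density in $R$ to $\lambda=1+\theta/L$. Rescaling \eqref{eq:mean} replaces $\kappa$ by $\kappa\sqrt\lambda$ in the second term of $\Xi$ and leaves the coefficient $\kappa/2$ unchanged. So the mean of $X_+$ moves by $\kappa(\sqrt\lambda-1)\int\psi\dd x+o(L)$. The likelihood ratio of the two Poisson laws has variance $e^{\theta^2}-1$. By the Cauchy--Schwarz inequality,
\[
\frac{\kappa^2\theta^2}4\Bigl(\int\psi_0\Bigr)^2\leq(e^{\theta^2}-1)\,q\int\psi_0^2 .
\]
Letting $\theta\to0$ and $\psi_0\uparrow1$ gives \eqref{eq:q}.

\medskip
The sixth step finds $\langle P\rangle$ to within $o(1)$, although $P$ itself fluctuates on the scale $L$. We split $P$ into a local part, whose mean has a trivial dependence on $a$ and $b$, and a part carried by long waves. Fix $\omega>0$ sufficiently small compared with $\gamma$, and put $T=L^{2-2\omega}$ and $\Lambda=L^{-1+4\omega}$. Let $y$ vanish on the busbars and solve
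\begin{equation}\label{eq:y}
T(y',\varphi')=(v-y,\varphi)
\end{equation}
for all $\varphi$ vanishing there. Since $(u',y')=0$, the function $\tilde u=u-y$ satisfies
\begin{equation}\label{eq:decomp}
P=\|\tilde u'\|^2-\|y'\|^2,\qquad T(\tilde u',\varphi')+(\tilde u-x_1,\varphi)=0 .
\end{equation}
Call a function of $(a,b)\in[L/K,KL]^2$ \emph{trivial} if it is a linear combination of $ab$, $a$, $b$, and $1$, with coefficients depending on $L$ only.

The mean of $\|\tilde u'\|^2$ is trivial up to a negligible error. Indeed, where two networks and their boundary conditions agree, the difference $w$ of their functions $\tilde u$ obeys
\[
T\|(\zeta w)'\|^2+\|\zeta w\|^2=T\|\zeta'w\|^2
\]
for every cutoff $\zeta$. So $\|w\|^2$ on a square is at most a quarter of its value on the square enlarged by $2\sqrt T$. Put $r_*=L^{1-\omega/2}$ and iterate. In $\|\tilde u'\|^2=\int(\chi(\cdot-z),\tilde u'^2)\dd z$, each integrand may then be computed in the sample $R\cap(z+[-r_*,r_*]^2)$, with a negligible error. Its mean depends only on the signed distances from $z$ to the sides, truncated at $r_*$. The integral of such a function is affine in $a$ and affine in $b$.

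For the long-wave part, \eqref{eq:y} gives $T\|y'\|^2=(y,v-y)$. Hence $\|y\|$, $\|v-y\|$, and $\sqrt T\|y'\|$ are all at most $\|v\|\prec L$. Taking $\varphi=f_{\vec k}$ in \eqref{eq:y}, we find
\[
\bigl(1+\tfrac\kappa2Tk^2\bigr)\hat y_{\vec k}=\hat v_{\vec k}-T\mathcal L(y,\nabla f_{\vec k}).
\]
By \eqref{eq:ohm}, the last term is $O_\prec(L^{1-\delta_1+C\omega})$ for $k\leq\Lambda$. Now apply \eqref{eq:pars} to $(y,v-y)/T$. Its error is $O_\prec(L^2\Lambda^{-1}T^{-3/2})=O_\prec(L^{-\omega})$. Using \eqref{eq:exact}, we arrive at
\begin{equation}\label{eq:modes}
\|y'\|^2=\frac1\kappa\sum_{k\leq\Lambda}D(k)\frac{\Xi(\nabla f_{\vec k})^2}{k^2}+O_\prec(L^{-\omega}),\qquad D(k)=\bigl(1+\tfrac\kappa2Tk^2\bigr)^{-2}.
\end{equation}

We have $\int_R(\partial_if_{\vec k})^2\dd x=k_i^2$ and $\int_\text{free}\partial_1f_{\vec k}=0$. The integral $\int_\text{bus}\partial_1f_{\vec k}$ equals $2k_1\sqrt{2\tau}$ if $m_2=0$ and $m_1$ is even, and it vanishes otherwise. Thus \eqref{eq:mean} and \eqref{eq:var} give
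\begin{equation}\label{eq:three}
\frac{\langle\Xi(\nabla f_{\vec k})^2\rangle}{k^2}=\frac{Q_1+Q_2}2+\frac q2\,\frac{k_1^2-k_2^2}{k^2}+8\beta_1^2\tau\,\mathbf 1_{\{m_2=0,\ m_1\text{ even}\}}+O(L^{-\gamma/3+C\omega}).
\end{equation}
There are $O(L^{8\omega})$ modes in \eqref{eq:modes}, so the errors sum to $O(L^{-\omega})$. The three main terms may be summed over all modes, at a cost $O(L^2T^{-2}\Lambda^{-2})=O(L^{-4\omega})$.

For a function even in $k_1$ and in $k_2$, the sum over modes equals one quarter of the sum over $(m_1,m_2)\in\mathbb Z^2\setminus\{0\}$, plus half the sum over the positive $m_1$ axis, minus half the sum over the positive $m_2$ axis. The Fourier transforms of $D$, on the line and on the plane, decay exponentially beyond the distance $\sqrt T\ll L$. By Poisson summation, the sum of $D$ over $\mathbb Z^2$ is proportional to $ab$, and
\[
\sum_{m\geq1}D(\pi m/a)=\frac a\pi\int_0^\infty D(k)\dd k-\frac12,
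\]
both up to negligible errors. Hence the first term of \eqref{eq:three} sums to a trivial function. The third sums to a trivial function minus $4\beta_1^2\tau$. The second sums to a trivial function plus $q\Sigma/8$, where
\[
\Sigma=\sum_{\mathbb Z^2\setminus\{0\}}\frac{k_1^2-k_2^2}{k^2}D(k).
\]

To evaluate $\Sigma$, put $\Theta(\xi)=\sum_{\mathbb Z^2}(k_1^2-k_2^2)e^{-\xi k^2}$. Then
\[
\Sigma=\int_0^\infty x e^{-x}\int_{x\kappa T/2}^\infty\Theta(\xi)\dd\xi\dd x .
\]
Poisson summation gives $\Theta(\xi)=O(L^{-2}e^{-cL^2/\xi})$ for $\xi\leq L^2$, because the continuum integral vanishes. So $\Sigma=\int_0^\infty\Theta\dd\xi$, up to a negligible error. For $Z(p)=\sum_{\mathbb Z^2\setminus\{0\}}k^{-2p}$, differentiation at fixed $ab$ gives
\[
\tau\partial_\tau Z(p)=-\frac1{\Gamma(p)}\int_0^\infty\xi^p\,\Theta(\xi)\dd\xi ,
\]
where $\Gamma(p)$ is the gamma function. This identity continues analytically to $p=0$. Kronecker's limit formula~\cite{OPS} states that $\exp(-\partial_pZ|_{p=0})=4ab\,\tau\,\eta(\mathrm i\tau)^4$, where $\eta(\mathrm i\tau)=e^{-\pi\tau/12}\prod_{m\geq1}(1-e^{-2\pi m\tau})$. Therefore
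\[
\int_0^\infty\Theta\dd\xi=\tau\partial_\tau\ln\bigl[\tau\,\eta(\mathrm i\tau)^4\bigr]=-\Phi(\tau).
\]

By \eqref{eq:decomp}, the function $\langle P\rangle-4\beta_1^2\tau/\kappa-q\Phi(\tau)/(8\kappa)$ is thus within $O(L^{-\omega/2})$ of a trivial function on $[L/K,KL]^2$. The former function does not involve $L$. Compare the trivial functions for $L$ and $2L$ at the four points $\{L,2L\}^2$. Their coefficients of degree $i$ differ by $O(L^{-i-\omega/2})$, so they converge at that rate along dyadic scales. Equation~\eqref{eq:mean} with $\vec F=\vec e_1$ identifies three of the limits, and we call the fourth $c_0$. We obtain
\begin{equation}\label{eq:P}
\langle P\rangle=\kappa ab+2\beta_1b+2\beta_2a+c_0+\frac{4\beta_1^2}\kappa\tau+\frac q{8\kappa}\Phi(\tau)+O(L^{-\omega/2}).
\end{equation}
In physical units, $a=L_x\sqrt n$, $b=L_y\sqrt n$, and $\sigma_\text{eff}=\sigma_0A\sqrt n\,P/(ab)$. This proves \eqref{eq:main} with $\delta=\omega/4$.

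\medskip
The seventh step fixes the number of seeds. Let $ab=N$ be an integer, let $M$ now denote the number of seeds, and put $\rho=L^{-\omega/2}$. Call a variable \emph{sparse} if it is a sum or integral, with polynomially bounded total weight, of variables bounded by one, each depending only on the seeds in a set of area $\rho N$. Let $\langle\cdot\rangle_\theta$ denote the Poisson mean at density $\lambda=1+\theta/\sqrt N$. Suppose that $X$ is sparse, and that $\langle X\rangle_\theta=\Psi(\theta)+O(\epsilon_L)$ uniformly for $|\theta|\leq1$, with a fixed polynomial $\Psi$. We claim that
\begin{equation}\label{eq:depois}
\langle X\mid M=N\rangle=\langle\Psi(\mathrm i\mathcal Z)\rangle+O(\epsilon_L+1/L),
\end{equation}
where $\mathcal Z$ is a standard normal variable.

Let $G(M)$ be the mean of $X$ for exactly $M$ seeds. Each constituent contributes the mean of a bounded function of a binomial variable with parameters $M$ and $\rho$. Its $l$th difference in $M$ is $\rho^l$ times the mean of the $l$th difference of that function. Split the binomial variable into $l$ nearly equal independent parts, and sum by parts in each. For $M\geq N/2$, each part gains a factor $C_l(N\rho)^{-1/2}$. Hence the $l$th difference of $G$ is at most $C_lL^C(\rho/N)^{l/2}$. For a large fixed $l$, this is $O(L^{-1}N^{-l/2})$.

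The Newton polynomial $G_0$ of $G$ at $N$, of degree below $l$, therefore satisfies $G_0(N)=G(N)$ and $\langle|G-G_0|\rangle_\theta=O(1/L)$. Thus the polynomial $\theta\mapsto\langle G_0\rangle_\theta$ agrees with $\Psi$ to within $O(\epsilon_L+1/L)$, on $[-1,1]$ and hence coefficientwise. The generating function $e^{-\xi\sqrt N}(1+\xi/\sqrt N)^M$ has Poisson mean $e^{\xi\theta}$. At $M=N$ it equals $e^{-\xi^2/2}+O(1/L)$, coefficientwise in $\xi$. So the polynomial in $M$ whose mean is $\theta^m$ takes the value $\langle(\mathrm i\mathcal Z)^m\rangle+O(1/L)$ at $N$. This proves \eqref{eq:depois}.

The localization of $\tilde u$, together with \eqref{eq:local} and \eqref{eq:modes}, shows that $P$ is sparse up to $O_\prec(L^{-\omega})$. Here each constituent is set to zero on the negligible event that its region holds more than $L^3$ seeds. The same truncation applies to $M$. The regions involved have area $O(L^{-\omega}N)$, so fixed powers of these approximations are sparse too. Bounds $O_\prec$ survive the change of density, whose likelihood ratio has bounded variance. They also survive conditioning on $M=N$, whose probability is of order $1/L$.

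By scaling, \eqref{eq:P} gives $\langle P\rangle_\theta-\langle P\rangle_0=\kappa N(\sqrt\lambda-1)+O(L^{-\omega/2})$. Apply \eqref{eq:depois} to $P-\langle P\rangle_0-\frac\kappa2(M-N)$, for which $\Psi=-\kappa\theta^2/8$. The result is
\begin{equation}
\langle P\mid M=N\rangle=\langle P\rangle_0+\kappa/8+O(L^{-\omega/2}).
\end{equation}
Next apply it to the $m$th power of $(P-\langle P\rangle_0)/\sqrt N$. By \eqref{eq:clt}, $\Psi(\theta)=\langle(\sqrt{Q_1}\mathcal Z_1+\kappa\theta/2)^m\rangle$, with an independent standard normal $\mathcal Z_1$. The conditional moments converge to those of $\sqrt{Q_1}\mathcal Z_1+\mathrm i\kappa\mathcal Z/2$, which are the normal moments with variance $Q_1-\kappa^2/4$. Both shifts have the form of the classical ensemble corrections of Lebowitz, Percus, and Verlet~\cite{LPV}. The proof is complete.

\medskip
We can now compare \eqref{eq:main} with \eqref{eq:old} order by order. The MFA coefficient $1$ is replaced by $\kappa<1$, for which the published fits~\cite{TVE,TEV} suggest a value of $0.88$--$0.89$. The next order is a boundary term, which \eqref{eq:old} does not contain. At order $n^{-1/2}$, the correction is inversely proportional to the sample area and depends on the shape.

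The shape effect can be isolated without knowing $\beta_1$, $\beta_2$, or $c_0$. The symmetry of $\Theta$ gives $\Phi(1/\tau)=-\Phi(\tau)$, and $\Phi(2)\approx1.094$. Hence \eqref{eq:q} and \eqref{eq:P} imply, in either ensemble,
\begin{equation}
\lim_{a\to\infty}\bigl\langle2P(a,a/2)-3P(a,a)+P(a,2a)\bigr\rangle=-\frac{q\,\Phi(2)}{8\kappa}<-\frac\kappa{30}.
\end{equation}
For any homogeneous sheet with boundary layers and contact resistances, this limit would be zero.

In summary, we have obtained the mean conductivity of a rectangular Poisson--Voronoi RRN through order $n^{-1/2}$, together with the limit law of its fluctuations, for both a Poisson and a fixed number of seeds. Long-wave fluctuations produce the shape term $\Phi(\tau)$, and density fluctuations alone force its amplitude to be positive. We have not evaluated the constants in closed form, optimized $\delta$, or shown that the fixed-number variance $Q_1-\kappa^2/4$ is nonzero. Equation~\eqref{eq:main} supplies the fitting form from which the constants can be extracted in direct computations.

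No new data were produced in this study.

\end{document}
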